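# Cuckoo hashing and the dual distance: how much independence is needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuckoo hashing stores $n$ keys in two tables of $m=(1+\epsilon)n$ cells each. A hash function assigns a pair of cells to every key, and the key must be placed in one of them. It is known that $O(\log n)$-wise independence of the hash values is sufficient and that 5-wise independence is not.

We close this gap for $k$-independent functions with values in pairs of cells. The threshold is $k=\ln n/\ln(1+\epsilon)$, up to an additive term $O(\log\log n)$. Below the threshold, the worst such function leaves $n(1+\epsilon)^{-k}$ keys unplaced, up to a factor polynomial in $k$. Logarithmic independence is also necessary for any fixed number of tables and any fixed cell capacity, and for schemes based on peeling. The proofs treat subgraph counts as the moments fixed by $k$-independence, and exchange configurations whose moments agree. For two mutually independent hash functions we obtain a partial result: if one is 3-independent, no constant independence of the other guarantees a vanishing failure probability.

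## I. Introduction

Suppose that $n$ keys are to be stored in two tables of $m$ cells each. A hash function $h=(h_1,h_2)$ names one cell in each table for every key. The scheme succeeds if every key can be put in one of its two cells, with no cell used twice. This is the cuckoo hashing of Pagh and Rodler [21]. If the load $\lambda=n/m$ is a constant less than 1 and $h$ is truly random, the failure probability is $O(1/n)$. A truly random function is too large to store, so one asks for the least $k$ such that every $k$-independent function can be used instead.

The analysis in [21] shows that $k=O(\log n)$ is enough. Cohen and Kane [7] showed that $k=5$ is not; see [19] for a survey of open questions. To our knowledge, no lower bound growing with $n$ has been proved. The corresponding question has been answered for linear probing and for min-wise hashing [23]. For cuckoo hashing, later work found particular families that fail [9] and particular families that succeed [2], [22].

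The hypothesis of $k$-independence can be read in two ways.

- In the *joint model*, the pairs $h(x)\in[m]^2$ of any $k$ keys are independent and uniform. This is what one gets by splitting the output of one $k$-independent function into two halves. It is all that the standard analysis uses.
- In the *product model*, $h_1$ and $h_2$ are each $k$-independent and are drawn independently of one another. This is the setting of [21], and it is a special case of the joint model.

We settle the question in the joint model. In the product model we prove only a partial result.

Our use of moments resembles an idea of Barg and Mazumdar [3] from group testing. They note that if a code has dual distance greater than $k$, then its distance moments up to order $k$ equal those of the whole space. They then bound the probability of a bad configuration using these moments alone. A $k$-independent hash family is a code with dual distance greater than $k$. Its moments are the expected numbers of subgraphs with at most $k$ edges in the graph defined by $h$. Markov's inequality applied to these counts gives the upper bound.

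For the lower bound we change a truly random function in a way that preserves these moments. We first find a forest with the same small subgraph counts as a graph that cannot be stored. We then locate this forest in the random graph and replace it. The forest must be located without biasing its arrangement, so that the result is exactly $k$-independent.

Several ingredients have precedents. Exchanging configurations with equal low-order statistics is the method of *trades* in design theory [13]. Spinoza and West [24] showed that long cycles and long paths can be exchanged without changing small subgraph counts. Our coefficients in Proposition 5 are Möbius numbers of the kind used in Kikuchi's cluster method [15]. Other examples of $k$-wise independent graphs and percolation processes with atypical global behavior appear in [1], [4].

### A. Contributions of this paper

*1) Two tables.* Put $k^*=\ln n/\ln(1/\lambda)$. If $k-k^*\to\infty$, every $k$-independent function succeeds with probability $1-o(1)$. If $k\le k^*-7\ln\ln n/\ln(1/\lambda)$, some $k$-independent function fails with probability $1-o(1)$. The failing example can be chosen so that each of $h_1,h_2$, taken alone, is truly random. We also determine the worst-case number of unplaced keys up to a factor $O(k^5)$. The upper bound is the standard argument, and the lower bound is new.

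*2) Several tables.* For any fixed number of tables, cell capacity and load, there is a function with $\Omega(\log n)$-wise independence that leaves $\lfloor\sqrt n\rfloor$ keys unplaced with high probability. The same function defeats peeling.

*3) Mutually independent functions.* There are mutually independent $h_1$ and $h_2$, with $h_1$ $k$-independent and $h_2$ 3-independent, that fail with probability $\exp(-O(k))$. We do not decide whether a constant $k$ suffices in the product model when both functions are $k$-independent.

### B. Plan of the paper

Section II contains definitions and tools. Section III begins with two general propositions and then proves the three results: Theorem 6 in Section III-A, Theorem 10 in Section III-C, and Theorem 13 in Section III-D. Two technical lemmas are proved in the appendices.

## II. Preliminaries

### A. Hashing schemes

Write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$. The set of keys is $[n]$. There are $d\ge2$ tables with $m$ cells each, and $\lambda=n/m$. A hash function is a map $h=(h_1,\dots,h_d):[n]\to[m]^d$.

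**Definition 1.** A random function is *$k$-independent* if its values at any $k$ distinct keys are independent and uniform on its range. It is *truly random* if it is uniformly distributed over all functions.

All our examples extend to a larger universe by giving the additional keys independent uniform values.

The hypergraph $G(h)$ has the $dm$ cells as vertices. Each key $x$ contributes an edge consisting of cell $h_i(x)$ of table $i$, for $i=1,\dots,d$.

Let $\sigma_b(h)$ be the least number of keys that must be removed so that each remaining key can be assigned to one of its cells, with at most $b$ keys per cell. We write $\sigma=\sigma_1$. This is the size of the *stash* of [16], and the scheme fails when $\sigma>0$. By Hall's theorem, a set of keys can be placed with $b=1$ if and only if no subset of it has more keys than the cells it meets.

### B. Codes and the Kautz–Singleton map

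A hash family is a code of length $n$ over the alphabet $[m]^d$, with repeated words allowed. By Delsarte's theorem [8], a uniformly chosen word is $k$-independent exactly when the dual distance of the code exceeds $k$. The distributions constructed below have rational probabilities, so they are codes in this sense.

The Kautz–Singleton map [14] replaces every symbol of the word $h(x)\in[m]^d$ by its indicator vector. The resulting $n$ binary vectors, of length $dm$ and weight $d$, are the columns of the incidence matrix $A(h)$ of $G(h)$.

### C. Patterns and moments

A *pattern* is a finite hypergraph whose vertices have types $1,\dots,d$ and whose edges contain one vertex of each type. Repeated edges and isolated vertices are allowed. Isomorphisms act on vertices and edges and preserve types.

We write $|F|$ for the number of edges of $F$. A *subpattern* consists of some vertices and some edges on those vertices, and $\operatorname{sub}(F,G)$ is the number of subpatterns of $G$ isomorphic to $F$. The *incidence graph* joins each edge to its $d$ vertices. A pattern is a *tree* if its incidence graph is a tree; in particular, a single vertex is a tree.

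Let $H$ be a pattern. A *site* for $H$ is a pair $(X,V)$, where $X$ is a set of $|H|$ keys and $V$ is a set of cells. We require $V$ to contain as many cells of table $i$ as $H$ has vertices of type $i$.

Choose a bijection from $X$ to the edges of $H$ and a type-preserving bijection from the vertices of $H$ to $V$. Together they define a function $X\to[m]^d$, called a *copy* of $H$ on the site. Every copy arises from exactly $|\operatorname{Aut}H|$ pairs of bijections. Uniform bijections therefore give a uniformly distributed copy, which we call a *random copy*.

Counting copies gives the following moment identity.

**Lemma 1.** *Let $h$ be $k$-independent. If $F$ has $j\le k$ edges and $v_i$ vertices of type $i$, then*
$$
\mathbb E\operatorname{sub}(F,G(h))=\frac{(n)_j\prod_i(m)_{v_i}}{|\operatorname{Aut}F|\,m^{dj}}. \tag{1}
$$

**Definition 2.** Patterns $H$ and $H'$ are *$k$-equivalent* if $\operatorname{sub}(F,H)=\operatorname{sub}(F,H')$ for every connected pattern $F$ with at most $k$ edges, including single vertices.

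For $k\ge1$, equivalent patterns have the same number of edges and the same number of vertices of each type. Hence they have the same sites. If $rH$ denotes $r$ disjoint copies of $H$, then $rH$ and $rH'$ are $k$-equivalent whenever $H$ and $H'$ are.

**Lemma 2.** *Let $H,H'$ be $k$-equivalent and let $(X,V)$ be a site.*

*(a) Random copies of $H$ and $H'$ have the same distribution on every set of at most $k$ keys of $X$.*

*(b) If no degree in $H$ or $H'$ exceeds $k$, then for each $i$ their $i$th coordinates have the same distribution on all of $X$.*

*Proof.* We first show that $\operatorname{sub}(F,H)=\operatorname{sub}(F,H')$ for all $F$ with at most $k$ edges, connected or not. This is the classical counting argument of Whitney [25], by induction on the number of components.

Let $F$ be the disjoint union of nonempty patterns $F_1$ and $F_2$. Sorting pairs of subpatterns by their union gives
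$$
\operatorname{sub}(F_1,H)\operatorname{sub}(F_2,H)=\sum_{F'}\kappa(F')\operatorname{sub}(F',H),
$$
where the numbers $\kappa(F')$ do not depend on $H$ and $\kappa(F)>0$. Every other $F'$ that occurs has at most $k$ edges and fewer components than $F$. This proves the claim.

Now take $j\le k$ keys of $X$. In a random copy of $H$ they receive a uniformly chosen $j$-set of edges. These edges and their vertices form a pattern isomorphic to a given $F$ without isolated vertices with probability $\operatorname{sub}(F,H)/\binom{|H|}{j}$. Given $F$, the labeling by the $j$ keys and by distinct cells of $V$ is uniform. This proves (a).

For (b), consider $\sum_u\binom{\deg u}{j}$, summed over the vertices of type $i$. For $0\le j\le k$ it is determined by the counts above. If all degrees are at most $k$, these sums determine the multiset of degrees. The $i$th coordinate of a random copy is uniform among the functions from $X$ to the cells of $V$ in table $i$ with this multiset of preimage sizes. ∎

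### D. Functions of independent random variables

Let $Z$ be a function of finitely many independent random variables. Let $Z_i$ be its value after the $i$th variable is resampled. We use the Efron–Stein inequality in the form [5, Thm. 3.1]
$$
\operatorname{Var}Z\le\sum_i\mathbb E\,(Z-Z_i)_+^2. \tag{2}
$$

**Lemma 3.** *Let $h$ be truly random, and let the cells be marked independently of each other and of $h$. Let $Z$ count the components of $G(h)$ that have at most $s$ cells, at most $s$ edges, and a specified property depending only on the component and its marks. If $\mathbb EZ>0$, then*
$$
\Pr\big(Z<\tfrac12\mathbb EZ\big)\le\frac{4\big((d+1)(1+\lambda)+1\big)s}{\mathbb EZ}.
$$

The proof is in the appendix.

## III. Hash functions from trades

Let $H$ be a pattern. A site $(X,V)$ is *occupied* in $h$ if the restriction of $h$ to $X$ is a copy of $H$ on that site. A *selection rule* is a randomized procedure that, given $h$, selects at most one occupied site. Let $p(X,V;h)$ be the probability that it selects $(X,V)$.

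**Definition 3.** A selection rule is *blind* if $p(X,V;h)=p(X,V;h')$ whenever the site is occupied in both $h$ and $h'$ and the two functions agree outside $X$.

**Proposition 4.** *Let $H,H'$ be $k$-equivalent. Apply a blind rule for $H$ to a truly random function $f$. If a site is selected, replace $f$ on it by an independent random copy of $H'$. The resulting function $h$ is $k$-independent. If all degrees in $H,H'$ are at most $k$, then each $h_i$ is truly random.*

*Proof.* If no site is selected, then $h=f$. Otherwise, condition on the selected site $(X,V)$ and on the values of $f$ outside $X$. Since $f$ is uniform and the rule is blind, the restriction of $f$ to $X$ is a random copy of $H$.

By Lemma 2(a), $f$ and $h$ have the same conditional distribution on any $k$ keys. Averaging proves the first claim. The second follows in the same way from Lemma 2(b). ∎

The next proposition supplies equivalent patterns. Its useful feature is that no component of $H$ has more than $k$ edges.

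Let $B$ be a pattern whose incidence graph has girth greater than $2k$. Let $\mathcal T$ be the set of connected subpatterns of $B$ with at most $k$ edges. All of them are trees. For $T\in\mathcal T$, let $\partial T$ be the set of edges of $B$ that are not in $T$ but contain a vertex of $T$. Put
$$
c_T=\sum_{i=0}^{k-|T|}(-1)^i\binom{|\partial T|}{i}. \tag{3}
$$

**Proposition 5.** *The disjoint unions*
$$
H=\bigsqcup_{c_T>0}c_T\,T,\qquad H'=B\sqcup\bigsqcup_{c_T<0}|c_T|\,T \tag{4}
$$
*are $k$-equivalent.*

*Proof.* We claim that for every $S\in\mathcal T$,
$$
\sum_{T\in\mathcal T,\ T\supseteq S}c_T=1. \tag{5}
$$
The left side is the sum of $(-1)^{|A|}$ over pairs $(T,A)$ with $S\subseteq T\in\mathcal T$, $A\subseteq\partial T$ and $|T|+|A|\le k$. Adding the edges of $A$ and their vertices to $T$ gives some $T'\in\mathcal T$.

Fix $T'$ and root it at $S$. Call an edge of $T'$ outside $S$ *outer* if it has no descendant edges. Since $T'$ is a tree, in any pair $(T,A)$ giving $T'$ each edge of $A$ meets $T$ in one vertex, and its other vertices lie in no other edge of $T'$. Thus $A$ consists of outer edges. Conversely, deleting any set $A$ of outer edges, together with their $d-1$ vertices farther from $S$, leaves a tree $T\supseteq S$ with $A\subseteq\partial T$.

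The contribution of $T'$ is therefore the sum of $(-1)^{|A|}$ over all sets of outer edges. It equals 1 if $T'=S$. Otherwise $T'$ has an outer edge and the contribution is 0. This proves (5).

Now let $F$ be connected with at most $k$ edges. Summing (5) over all $S$ isomorphic to $F$ gives
$$
\sum_Tc_T\operatorname{sub}(F,T)=\operatorname{sub}(F,B).
$$
For connected $F$, the count $\operatorname{sub}(F,\cdot)$ is additive over disjoint unions. The proposition follows. ∎

### A. Two tables

Here $d=2$, so patterns are bipartite multigraphs. The load $\lambda$ lies in a fixed compact subinterval of $(0,1)$, and all constants depend only on this interval.

**Theorem 6.** *There are constants $c,C>0$ such that the following statements hold for $3\le k\le n$.*

*(a) Every $k$-independent function $h$ satisfies*
$$
\mathbb E\,\sigma(h)\le C\big(n\lambda^k+1/n\big).
$$

*(b) If $n\lambda^k\ge Ck^6$, there is a $k$-independent function $h$, with each of $h_1,h_2$ truly random, such that*
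$$
\Pr\Big(\sigma(h)\ge\frac{c\,n\lambda^k}{k^5}\Big)\ge1-\frac{Ck^6}{n\lambda^k}.
$$

We first describe the patterns and the selection rule used in part (b).

Let $\Theta$ consist of two *branch vertices* of type 1, joined by three internally disjoint paths with $2k$ edges each. It has $6k$ edges and $6k-1$ vertices, so its keys cannot all be placed. Apply Proposition 5 with $B=\Theta$.

A tree $T\in\mathcal T$ contains at most one branch vertex and has at most three leaves. If it contains no branch vertex, then $|\partial T|=2$; otherwise $|\partial T|=3$. By (3), $c_T=0$ unless $|T|\ge k-2$, and every positive $c_T$ equals 1. The number of trees in $\mathcal T$ with $k-2\le|T|\le k$ is at most
$$
18k+3(k+1)(k+2)\le13k^2.
$$
Thus $H$ has at most $13k^2$ components. Each is a tree with between 1 and $k$ edges and at most three leaves. All degrees in $H$ and $H'$ are at most 3.

Looking for these trees as entire components of $G(f)$ would lose a constant factor in $k$. We therefore allow side branches and use random marks to identify the part to be exchanged. Put
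$$
s=\Big\lceil\frac{4(k+1)}{1-\lambda}\Big\rceil,\qquad q=\frac1s,
$$
and mark each cell independently with probability $q$.

A component of $G(f)$ *carries* a tree $T$ if it is a tree and contains a copy of $T$ whose leaves are exactly the marked cells of the component. This copy is the union of the paths between the marked cells, so it is unique. We call it the *core*.

Fix $r\ge1$. For each isomorphism class $T$, let $N_T$ be the number of components of $rH$ in that class. If every $T$ has at least $N_T$ carriers, choose $N_T$ of them uniformly, independently for each class, and select the site formed by their cores. Otherwise select nothing.

**Lemma 7.** *This rule for $rH$ is blind.*

*Proof.* Fix an occupied site $(X,V)$. Let $G_0$ be the graph of the keys outside $X$, and let $W$ be the set of cells in the components of $G_0$ that meet $V$. The site can be selected only if

$(*)$ every component of $G_0$ meeting $V$ is a tree and contains exactly one cell of $V$.

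Both $W$ and condition $(*)$ depend only on $V$ and on $f$ outside $X$.

Assume $(*)$, and let $\ell$ be the number of leaves of $rH$. All components of the copy on $(X,V)$ are cores exactly when the marked cells in $W$ are the leaves of this copy. This event has probability $q^\ell(1-q)^{|W|-\ell}$.

On this event, $T$ has $N_T+Z'_T$ carriers, where $Z'_T$ counts those disjoint from $W$. Hence
$$
p(X,V;f)=q^\ell(1-q)^{|W|-\ell}\;\mathbb E\prod_T\binom{N_T+Z'_T}{N_T}^{-1},
$$
where the expectation is over the marks outside $W$. This expression does not depend on which copy of $rH$ occupies the site. ∎

**Lemma 8.** *Let $f$ be truly random, and suppose that $k^2/n$ is smaller than a suitable constant. For a component $T$ of $H$, let $Z_T$ count the carriers of $T$ with at most $s$ cells. Then*
$$
\mathbb EZ_T\ge\mu:=\frac{m\lambda^k}{56s^3}.
$$

*Proof.* An automorphism of $T$ is determined by its action on the leaves, so $|\operatorname{Aut}T|\le6$. By (1), the expected number of copies of $T$ is at least $m\lambda^k/7$.

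Condition on a given copy, with site $(X,V)$, and define $G_0$ and $W$ as in the preceding proof. The edges of $G_0$ are independent and uniform. The expected number of paths with $i$ edges in $G_0$ starting at a given cell is at most $m^in^im^{-2i}=\lambda^i$. Thus $\mathbb E|W|\le(k+1)/(1-\lambda)$, and $\Pr(|W|>s)\le1/4$.

If $(*)$ fails, then $G_0$ contains a path starting in $V$, followed by one more edge that ends in $V$ or on the path. The expected number of these configurations is at most
$$
(k+1)\sum_{i\ge1}\lambda^{i-1}\,\frac{n(k+1+i)}{m^2}=O(k^2/n).
$$
So with probability at least $1/2$, condition $(*)$ holds and $|W|\le s$.

In that case the marked cells of $W$ are exactly the leaves of the copy with probability at least $q^3(1-q)^s\ge1/(4s^3)$. Distinct cores belong to distinct carriers. Multiplying the three bounds proves the lemma. ∎

*Proof of Theorem 6.* (a) Consider a minimal subgraph with more edges than vertices, and let it have $j$ edges. It is a theta graph, two cycles sharing a vertex, or two cycles joined by a path. In each case it consists of a path through all its $j-1$ vertices and one further edge at each end of that path.

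For $j\le k$, the expected number of such subgraphs is at most
$$
2m\cdot m^{j-2}\cdot j^2\cdot n^j\cdot m^{-2j}=2j^2\lambda^j/m.
$$
The sum over $j$ is $O(1/n)$. If $j>k$, the subgraph contains a path with $k-1$ edges. The expected number of these paths is at most $2m\lambda^{k-1}$.

Remove one key from every minimal subgraph with at most $k$ edges, and one from every path with $k-1$ edges. By Hall's theorem the remaining keys can be placed. This proves (a).

(b) If $C$ is large enough, the hypothesis of Lemma 8 holds and
$$
r:=\lfloor\mu/(26k^2)\rfloor\ge c\,n\lambda^k/k^5,\qquad r\ge1.
$$
Each $N_T$ is at most $13k^2r\le\mu/2$. By Lemmas 3 and 8 and a union bound over the classes $T$, the rule selects a site except with probability at most
$$
13k^2\cdot\frac{28s}{\mu}=O\Big(\frac{k^6}{n\lambda^k}\Big).
$$
Apply Proposition 4 to $rH$ and $rH'$, using Lemma 7. The resulting function is $k$-independent, and its two coordinates are each truly random. Whenever a site is selected, $G(h)$ contains $r$ vertex-disjoint copies of $\Theta$, so $\sigma(h)\ge r$. ∎

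### B. Examples

*1) The threshold.* Since $n\lambda^k=\lambda^{k-k^*}$, Theorem 6 has the following consequence.

**Corollary 9.** *Let $n\to\infty$ and $k^*=\ln n/\ln(1/\lambda)$. If $k-k^*\to\infty$, cuckoo hashing succeeds with probability $1-o(1)$ for every $k$-independent function. If*
$$
k\le k^*-\frac{7\ln\ln n}{\ln(1/\lambda)},
$$
*it fails with probability $1-o(1)$ for some $k$-independent function.*

*Proof.* The first claim follows from part (a) and Markov's inequality. For the second, apply part (b) with the largest admissible $k$. Then $n\lambda^k\ge(\ln n)^7$ and $k=O(\ln n)$. The resulting function also serves for every smaller $k$. ∎

For tables of size $m=2n$, the threshold is $\log_2n$ up to an additive $O(\log\log n)$.

*2) The stash.* If $k=\lfloor\alpha k^*\rfloor$ with $0<\alpha<1$ fixed, the worst $k$-independent function needs a stash of size $n^{1-\alpha}$, up to a polylogarithmic factor. If $k$ is constant, a constant fraction of the keys can be left unplaced.

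### C. Several tables

Now let $d\ge2$ be fixed, and let $\lambda$ lie in any fixed compact subinterval of $(0,\infty)$. A pattern $B$ is a *cover* of $B_0$ if its incidence graph is a covering graph of the incidence graph of $B_0$, with the inherited types. Passing to a cover preserves the degrees and the ratio of edges to vertices. Constants in this part may depend on $d$ and $B_0$.

**Theorem 10.** *For every pattern $B_0$ with at least one edge there is a constant $C$ with the following property. If $k\ge1$ and $n\ge\exp(Ck)$, then there is a $k$-independent function $h$ such that, with probability at least $1-\exp(Ck)/n$, the hypergraph $G(h)$ contains $\lfloor n\exp(-Ck)\rfloor$ vertex-disjoint covers of $B_0$.*

We need a small cover of large girth. The following lemma uses the construction of Margulis [18] and is proved in the appendix.

**Lemma 11.** *The pattern $B_0$ has a cover with at most $\exp(O(k))$ vertices whose incidence graph has girth greater than $2k$.*

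*Proof of Theorem 10.* Apply Proposition 5 to this cover $B$. Let $\Delta$ be its maximum degree, which equals that of $B_0$.

Every $T\in\mathcal T$ is traced by a closed walk of length at most $2dk$ in the incidence graph. Hence $|\mathcal T|\le\exp(O(k))$. Also $|c_T|\le2^{|\partial T|}\le\exp(O(k))$. So $H$ has at most $\exp(C_1k)$ components, for some constant $C_1$.

Put $r=\lfloor n\exp(-Ck)\rfloor$, and let $N_T$ be the multiplicity of the class $T$ in $rH$. If $G(f)$ has at least $N_T$ components isomorphic to $T$ for every $T$, choose that many uniformly and select their union.

This rule is blind. An occupied site can be selected only if no other key meets its cells. In that case the selection probability depends only on the numbers of components of each class outside the site.

Let $T$ have $j\le k$ edges and $v=1+(d-1)j$ vertices, of which $v_i$ have type $i$. An automorphism is determined by the image of one vertex and by a bijection of incident edges at each vertex. Thus $|\operatorname{Aut}T|\le v(\Delta!)^v$.

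A given copy of $T$ is an entire component with probability
$$
\prod_i(1-v_i/m)^{n-j}\ge\exp(-2\lambda v).
$$
By (1), and after increasing $C_1$, the expected number of components isomorphic to $T$ is at least $n\exp(-C_1k)$.

For large enough $C$, every $N_T$ is at most half this number. Lemma 3, with $s=1+(d-1)k$, and a union bound show that a site is selected except with probability $O(k)\exp(2C_1k)/n\le\exp(Ck)/n$. Proposition 4 completes the proof. ∎

*Peeling* repeatedly removes an edge that contains a vertex of degree one. It underlies the perfect hashing scheme of [17] and invertible Bloom lookup tables [12]. Cuckoo hashing with several tables or larger cells is studied in [10], [11].

**Corollary 12.** *Fix $d\ge2$, $b\ge1$ and the load interval. There is $c>0$ such that, for all large $n$, some $\lfloor c\ln n\rfloor$-independent function $h$ has the following properties with probability at least $1-n^{-1/2}$:*

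- *$\sigma_b(h)\ge\lfloor\sqrt n\rfloor$;*
- *peeling stops with at least $\lfloor\sqrt n\rfloor$ edges left;*
- *$A(h)$ has rank at most $n-\lfloor\sqrt n\rfloor$ over every field.*

*Proof.* Let $B_0$ be the complete $d$-partite pattern with $a$ vertices of each type, where $a^{d-1}>bd$. Every cover of $B_0$ has more than $b$ times as many edges as vertices, and has minimum degree at least 2. Each cover therefore forces an unplaced key, survives peeling, and supplies a linear dependence among its columns. Apply Theorem 10 with $c=1/(2C)$. ∎

*Remark 1.* For $\lambda<1$, the order $\log n$ is exact for placing the keys, whatever $d$ and $b$ are. Theorem 6(a) applies to the first two tables alone.

### D. Mutually independent functions

We return to $d=2$, with $\lambda$ in a fixed compact subinterval of $(0,1)$. The functions in Theorem 6(b) are not independent of each other. For mutually independent functions we prove the following weaker statement.

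**Theorem 13.** *There is a constant $C$ such that, for every $k\ge1$ and every even $n\ge Ck^2$, there are mutually independent random functions $h_1,h_2:[n]\to[m]$, with $h_1$ $k$-independent and $h_2$ 3-independent, for which*
$$
\Pr\big(\sigma(h_1,h_2)>0\big)\ge\exp(-Ck).
$$

*Proof.* **The second function.** Split the complete graph on the keys into perfect matchings $M_1,\dots,M_{n-1}$. Choose a partition of the keys as follows:

- a single class, with probability $1/m^2$;
- the pairs of $M_t$, with probability $(m-1)/m^2$ for each $t$;
- singletons, with the remaining probability, which is nonnegative because $n\le m$.

Let $h_2$ send the classes to distinct uniformly chosen cells. Any two keys collide with probability $1/m$, and any three with probability $1/m^2$. Thus the collision pattern of three keys is distributed as for a truly random function. Given that pattern, the values are uniform. Hence $h_2$ is 3-independent.

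**The trade.** Let $H$ be the tree in which two branch vertices of type 1 are joined by a path with $2k$ edges, and each has two pendant paths with $4k$ edges. It has $j=18k$ edges, $v=j+1$ vertices and 8 automorphisms.

Cut the four pendant paths at their middle vertices, which have type 1. At each branch vertex, glue the two inner halves to each other and the two outer halves to each other. Call the result $H'$. It has a component with $10k$ edges and $10k-1$ vertices.

The connected subpatterns that avoid the four middle vertices are the same in $H$ and $H'$. In either graph, a connected subpattern with at most $k$ edges that contains a middle vertex is a path. It contains only one such vertex and is specified by its lengths on the two sides. Therefore $H$ and $H'$ are $k$-equivalent.

We use Lemma 2 with ordered pairs of keys in place of keys, and with two disjoint sets of cells of the first table as the two types. Its proof is unaffected.

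**The first function.** Order each pair of each $M_t$ with the smaller key first. Start with a truly random $f:[n]\to[m]$, independent of $h_2$. To *open* a cell is to reveal all the keys that $f$ sends to it.

We perform rounds $t=1,\dots,R$, where $R=\lfloor\delta m/v\rfloor\le n-1$ and $\delta\le1/2$ is a small constant chosen below. Round $t$ has three steps.

1. Open a uniformly chosen remaining cell.
2. While fewer than $v$ cells have been opened in this round, look for a remaining unrevealed key whose $M_t$-partner was revealed in this round. If there is one, take the least such key and open its cell. Otherwise stop.
3. Remove the opened cells and the revealed keys.

The round is *successful* if its revealed keys form pairs of $M_t$ and the map $(x,y)\mapsto(f(x),f(y))$ on these pairs is a copy of $H$ on the opened cells. Here the cells of first keys have type 1 and those of second keys have type 2.

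Obtain $h_1$ from $f$ by putting an independent random copy of $H'$ on the site of every successful round.

To check independence, condition on the starting cells, the sets removed in each round, the sites of the successful rounds, and $f$ outside these sites. Replacing $f$ on these sites by other copies of $H$ changes none of this information. Indeed, earlier rounds do not examine the keys of the site. Its own round opens exactly its cells, because $H$ is connected. Later rounds depend only on what remains.

The restrictions of $f$ to the successful sites are therefore independent random copies of $H$. Any $k$ keys involve at most $k$ pairs of each site. By Lemma 2(a), $h_1$ is $k$-independent.

**The failure probability.** The probability that some $\lfloor\delta m\rfloor$ cells receive at least $n/4$ keys under $f$ is at most $2^{m+n}\delta^{n/4}$. Choose $\delta$ so that this is at most $1/2$. Then, for each $t$, with probability at least $1/2$ fewer than $n/4$ keys have been removed before round $t$.

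Condition on such a history. Let $n'$ keys and $u$ cells remain, so that $m/2\le u\le m$. The number $P$ of pairs of $M_t$ with both keys remaining is at least $n/4$. On the remaining keys, $f$ is a uniform function into the remaining cells. Counting copies of $H$, the probability that round $t$ succeeds is
$$
\frac vu\cdot\frac{(P)_j(u)_v}{8u^{2j}}\Big(1-\frac vu\Big)^{n'-2j}
\ge\frac1{16}\Big(\frac\lambda4\Big)^j\exp(-4v)=\exp(-O(k)).
$$

Suppose that round $t$ succeeds and that $h_2$ uses $M_t$. The large component of $H'$ then gives $20k$ keys. They meet only $10k-1$ cells of the first table and $10k$ cells of the second, so the scheme fails.

The events that $h_2$ uses $M_t$ are disjoint and independent of $h_1$. The failure probability is therefore at least
$$
R\cdot\frac{m-1}{m^2}\cdot\frac12\exp(-O(k))=\exp(-O(k)).\qquad\blacksquare
$$

*Remark 2.* With this $h_2$, a guarantee of failure probability $O(1/n)$ requires $h_1$ to be $\Omega(\log n)$-independent. The function $h_2$ is not defective by itself. If $h_1$ is truly random, the pairs of $M_t$ form a subcritical random multigraph on the first table. Such a graph has a subgraph with more edges than vertices with probability $O(1/n)$.

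## IV. Outlook

In the joint model, the elementary bound obtained by counting long paths is optimal up to an additive $O(\log\log n)$ in the degree of independence. A hash family with smaller dual distance can succeed only because of some further property, as tabulation hashing does [22].

The product model remains open when both functions have large constant independence. The proof of Theorem 13 prepares one obstruction for each of many collision patterns of $h_2$, each of probability about $1/m$. For a 4-independent function, any pattern containing two disjoint colliding pairs has probability at most $1/m^2$. The same construction then gives nothing beyond the usual failure probability $O(1/n)$.

It would also be useful to find the exact independence that guarantees failure probability $O(1/n)$ in the joint model. Theorem 6 places it between $(1-o(1))k^*$ and $\lceil2k^*\rceil$.

## Appendix: Proof of Lemma 3

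Apply (2) to the hash values and the marks. Suppose that the value of a key $x$ is resampled. A counted component survives unchanged unless it contains the old edge of $x$ or is met by the new edge. Let $D_x$ be the number of counted components affected in one of these ways. Then $D_x\le d+1$ and
$$
(Z-Z_x)_+^2\le(d+1)D_x.
$$
Each counted component contains at most $s$ edges, and a fresh edge meets it with probability at most $s/m$. Hence
$$
\sum_x\mathbb ED_x\le(1+\lambda)s\,\mathbb EZ.
$$

Resampling the mark of a cell can decrease $Z$ by at most one, and only if the cell lies in a counted component. The marks therefore contribute at most $s\,\mathbb EZ$ to (2). Thus
$$
\operatorname{Var}Z\le\big((d+1)(1+\lambda)+1\big)s\,\mathbb EZ,
$$
and Chebyshev's inequality finishes the proof. ∎

## Appendix: Proof of Lemma 11

Let $\Gamma$ be the incidence graph of $B_0$, with its edges oriented arbitrarily. The group $SL_2(\mathbb Z)$ contains a free group of rank two [6], [20], and hence free groups of every finite rank. Assign to the edges $a$ of $\Gamma$ distinct members $g_a$ of a free basis.

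Let $L$ be an integer bounding the maximum absolute row sum of all the matrices $g_a^{\pm1}$, and put $M=L^{2k}+2$. Form the graph on $V(\Gamma)\times SL_2(\mathbb Z/M\mathbb Z)$ that joins $(u,\gamma)$ to $(u',\gamma g_a)$ for each oriented edge $a=(u,u')$. It covers $\Gamma$ with at most $M^4=\exp(O(k))$ sheets. It is therefore the incidence graph of a cover of $B_0$ of the required size.

A cycle of length at most $2k$ in this graph would project to a nonbacktracking walk in $\Gamma$. That walk gives a nonempty reduced word of length at most $2k$ in the $g_a$ whose value is the identity modulo $M$. Over the integers, its value is not the identity and its entries have absolute value at most $L^{2k}$. This contradicts the choice of $M$. ∎
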